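# A short proof of the Chang–Wang higher order isoperimetric inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Wang (for $k=1,2$) and Qiu (for all $k$) proved that, among $(k+1)$-convex domains of given volume, balls minimize the total $k$-th mean curvature. We give a short proof for all $k$, including the equality case. The boundary computation in the earlier proofs is replaced by one explicit vector field, which joins the Brenier map to the unit normal. No regularity theory is used.

## 1. Introduction

For a square matrix $A$, not necessarily symmetric, define $\sigma_j(A)$ by $\det(I+tA)=\sum_j\sigma_j(A)t^j$. Thus $\sigma_j(A)$ is the sum of the principal $j\times j$ minors. A symmetric matrix belongs to the cone $\Gamma_m$ if $\sigma_1,\dots,\sigma_m$ are positive on it.

Throughout, $\Omega\subset\mathbb R^n$ is a nonempty bounded open set with $C^2$ boundary $M$ and outer unit normal $\nu$. The second fundamental form $L=D\nu$ has eigenvalues $\kappa_1,\dots,\kappa_{n-1}$. We call $\Omega$ *$m$-convex* if $L\in\Gamma_m$ everywhere on $M$; this forces $m\le n-1$. The volume of the unit ball is $\omega_n$.

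**Theorem.** *Let $1\le k\le n-2$ and let $\Omega$ be $(k+1)$-convex. Then*
$$
\int_M\sigma_k(L)\ \ge\ (k+1)\binom n{k+1}\,\omega_n^{\frac{k+1}n}\,|\Omega|^{\frac{n-k-1}n},\tag{1}
$$
*with equality if and only if $\Omega$ is a ball.*

The cases $k=1,2$ are the main results of Chang and Wang [CW, Theorems 1.1 and 1.2]. Qiu [Q] extended their method to all $k$.

### Previous results

For convex domains, (1) is one of the Alexandrov–Fenchel inequalities. Trudinger [T2] stated it for $k$-convex domains, but his argument is incomplete, as observed in [GL]. Guan and Li [GL] proved it for star-shaped $k$-convex domains by a curvature flow. See [Li, SW, WY] for recent work under star-shapedness or other global shape assumptions.

More is known for $k=1$. Following Huisken's work with inverse mean curvature flow (see [GL]), Agostiniani, Fogagnolo and Mazzieri [AFM] used nonlinear potential theory to prove (1), with $|\sigma_1(L)|$ as integrand, for all smooth bounded domains. In $\mathbb R^3$, the stronger inequality with area in place of volume was proved recently in [FM, LL, LW].

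For $k\ge2$ and arbitrary $(k+1)$-convex domains, I know of no proofs other than those of [CW, Q]. They use optimal transport, in the spirit of Gromov's proof of the isoperimetric inequality [Gr], to reduce (1) to the estimate
$$
(k+1)\int_\Omega\sigma_{k+1}(D^2u)\le\int_M\sigma_k(L)\qquad\text{when } D^2u\ge0,\ \ |\nabla u|\le1 .\tag{2}
$$
The difficulty lies in (2). Chang and Wang move the left side to $M$, split it into tangential and normal parts, and expand $\sqrt{1-|\nabla^Mu|^2}$ in a power series. They treat the terms by recursive integrations by parts and the Gauss and Codazzi equations. They also use Caffarelli's regularity theory for the transport map.

### What is new

The new contribution is the proof of (2) in Section 3. By Steiner's formula, the right side of (2) equals $(k+1)\int_\Omega\sigma_{k+1}(DX)$ for *every* Lipschitz field $X$ that equals $\nu$ on $M$. We add to $\nabla u$ a normal field that is supported in a thin collar and blows up at $M$, and we project the sum onto the unit ball. The resulting field $X$ equals $\nabla u$ off the collar and $\nu$ on $M$. In the collar, $\sigma_{k+1}(DX)\ge0$ almost everywhere. This gives (2).

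The argument is the same for every $k$. It uses no series, no recursion and no integration by parts on $M$. The two lemmas of Section 2 are classical and are proved here for completeness. Beyond textbook material, the only result quoted is the Brenier–McCann theorem, which is applied as in [CW].

Sections 2–4 contain the whole proof. Section 5 is a complement, showing that the same field also gives the remainder terms in the intermediate estimates of [CW]. I make no claim about domains that are only $k$-convex.

## 2. Two classical lemmas

**We may assume that $\Omega$ is connected.** Indeed, the exponent of $|\Omega|$ in (1) lies in $(0,1)$. So if there are two or more components, adding their inequalities gives (1) with strict inequality.

**Lemma 1 (Steiner's formula).** *If $X:\overline\Omega\to\mathbb R^n$ is Lipschitz and $X=\nu$ on $M$, then*
$$
(k+1)\int_\Omega\sigma_{k+1}(DX)=\int_M\sigma_k(L).
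$$

*Proof.* Extend $X$ to a Lipschitz field on $\mathbb R^n$. For small $t>0$, the map $F_t=\mathrm{id}+tX$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$ with positive Jacobian. It takes $M$ onto the boundary of $\Omega_t=\{x:\operatorname{dist}(x,\Omega)<t\}$. The sets $F_t(\Omega)$ and $\Omega_t$ are components of $\mathbb R^n\setminus F_t(M)$ and intersect for small $t$, so they coincide. Computing this volume in two ways gives
$$
\int_\Omega\det(I+tDX)=|\Omega_t|=|\Omega|+\int_0^t\!\!\int_M\det(I+sL)\,ds .
$$
Compare the coefficients of $t^{k+1}$. ∎

For a symmetric matrix $A$ and a subspace $V$, let $A_V$ denote the restriction of the quadratic form $A$ to $V$.

**Lemma 2** (see [Gå, CNS]). *Let $A\in\Gamma_m$.*

*(a) For every hyperplane $V$, we have $A_V\in\Gamma_{m-1}$.*

*(b) If $A'\ge A$ is symmetric, then $A'\in\Gamma_m$ and $\sigma_m(A')\ge\sigma_m(A)$.*

*Proof.* Let $e$ be a unit vector. Expanding minors in an orthonormal basis containing $e$ gives, for every symmetric $A$,
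$$
\sigma_{j+1}(A+t\,e\otimes e)=\sigma_{j+1}(A)+t\,\sigma_j(A_{e^\perp}).\tag{3}
$$
Differentiating at $t=0$ in an orthonormal basis where $A=\operatorname{diag}(a)$ gives
$$
\sigma_j(A_{e^\perp})=\sum_i e_i^2\,\sigma_j(a|i),\tag{4}
$$
where $a|i$ is the list $a$ with $a_i$ removed.

Fix $i$ and put $s_j=\sigma_j(a|i)$, so that $\sigma_j(A)=s_j+a_is_{j-1}$. Newton's inequality, which holds for all real lists, yields
$$
s_j\,\sigma_j(A)-s_{j-1}\,\sigma_{j+1}(A)=s_j^2-s_{j-1}s_{j+1}\ge0 .
$$
Since $s_0=1$, induction gives $s_j>0$ for $j\le m-1$. By (4), this proves (a).

For (b), write $A'-A$ as a sum of terms $t\,e\otimes e$ with $t\ge0$. Add them one at a time, using (3) and (a). ∎

## 3. The key estimate

**Proposition 3.** *Let $\Omega$ be $(k+1)$-convex. Then (2) holds for every $u\in C^2(\overline\Omega)$ with $D^2u\ge0$ and $|\nabla u|\le1$.*

*Proof.* Let $\rho=\operatorname{dist}(\cdot,M)$ on $\overline\Omega$. For small $\delta>0$, the field $N=-\nabla\rho$ is $C^1$ on the collar $\{\rho\le\delta\}$. At the point $y-\rho\,\nu(y)$, where $y\in M$, we have
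$$
N=\nu(y),\qquad DN=\operatorname{diag}\Big(\frac{\kappa_1}{1-\rho\kappa_1},\dots,\frac{\kappa_{n-1}}{1-\rho\kappa_{n-1}},\,0\Big)
$$
in the basis formed by the principal directions at $y$ and $\nu(y)$ [GT, §14.6]. For small $\delta$ we also have
$$
K:=\operatorname{diag}(\kappa_1,\dots,\kappa_{n-1},1/\delta)\in\Gamma_{k+2}\qquad\text{at every }y\in M .
$$
This is because $\sigma_j(K)=\sigma_j(L)+\delta^{-1}\sigma_{j-1}(L)$, and $\sigma_0(L),\dots,\sigma_{k+1}(L)$ have positive minima on $M$.

**The field.** On $\Omega$, define
$$
\lambda=\Big(\frac\delta\rho-1\Big)_+,\qquad Y=\nabla u+\lambda N,\qquad X=\frac{Y}{\max\{1,|Y|\}},
$$
with $\lambda N=0$ off the collar. Since $|\nabla u|\le1$, we have $X=\nabla u$ on $\{\rho\ge\delta\}$. On the collar,
$$
X=\frac{Z}{\max\{\rho,|Z|\}},\qquad\text{where } Z=\rho\nabla u+(\delta-\rho)N .
$$
The denominator is Lipschitz and positive up to $M$, where $Z=\delta\nu$. Hence $X$ is Lipschitz on $\overline\Omega$ and $X=\nu$ on $M$.

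**The sign.** On $\{0<\rho<\delta\}$ we have $\kappa_i/(1-\rho\kappa_i)\ge\kappa_i$ and $\delta/\rho^2\ge\lambda/\delta>0$. The matrix $DY$ is symmetric there, and
$$
DY=D^2u+\lambda\,DN+\frac{\delta}{\rho^2}\,N\otimes N\ \ge\ \lambda K .\tag{5}
$$
So $DY\in\Gamma_{k+2}$, by Lemma 2(b). There are two cases.

- On $\{|Y|\le1\}$ we have $X=Y$. Hence $DX=DY$ and $\sigma_{k+1}(DX)>0$ almost everywhere on this part of the collar.
- On $\{|Y|>1\}$ we have $DX=|Y|^{-1}P\,DY$, where $P$ is the orthogonal projection onto $Y^\perp$. In an orthonormal basis ending with $Y/|Y|$, the matrix $P\,DY$ is $DY$ with its last row replaced by zeros. Hence, by Lemma 2(a),
$$
\sigma_{k+1}(DX)=|Y|^{-k-1}\,\sigma_{k+1}\big((DY)_{Y^\perp}\big)>0 .\tag{6}
$$

Thus $\sigma_{k+1}(DX)\ge0$ almost everywhere in the collar, and Lemma 1 gives
$$
(k+1)\int_{\{\rho>\delta\}}\sigma_{k+1}(D^2u)\le(k+1)\int_\Omega\sigma_{k+1}(DX)=\int_M\sigma_k(L).
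$$
Let $\delta\to0$. ∎

Two devices in this proof have well-known sources. A steep convex function of the distance gains one order of convexity over the boundary; this is the barrier construction of Caffarelli, Nirenberg and Spruck [CNS]. Writing curvatures as sums of principal minors of the derivative of a normalized gradient, and integrating them, goes back to Reilly [R] and Trudinger [T1, T2].

## 4. Proof of the Theorem

By scaling, assume $|\Omega|=\omega_n$. Put
$$
c=\binom n{k+1},\qquad Q=\frac1{k+1}\int_M\sigma_k(L).
$$
We must show that $Q\ge c|\Omega|$, with equality only for balls. The unit ball gives equality, since $n\binom{n-1}k=(k+1)c$.

The distributional Hessian of a convex function $\phi$ is a positive semidefinite matrix of measures. Write its Lebesgue decomposition as $D^2\phi=A\,dx+S$, with $A\ge0$ and $S\ge0$.

> **Brenier–McCann theorem** ([B, Mc]; see [V, Theorems 2.12 and 4.8]). There is a convex function $\phi$ on $\mathbb R^n$, finite on $\Omega$, whose gradient pushes Lebesgue measure on $\Omega$ forward to Lebesgue measure on the unit ball. It satisfies $\det A=1$ almost everywhere in $\Omega$.

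In particular $|\nabla\phi|\le1$ at almost every point of $\Omega$. Replace $\phi$ by the supremum of its tangent affine functions at those points. This leaves $\phi$ unchanged in $\Omega$ and makes it $1$-Lipschitz on $\mathbb R^n$.

**The inequality.** Let $\phi_\varepsilon=\phi*\eta_\varepsilon$, where $\eta_\varepsilon$ is a standard mollifier supported in the ball of radius $\varepsilon$. Each $\phi_\varepsilon$ is smooth, convex and $1$-Lipschitz, so Proposition 3 gives
$$
\int_\Omega\sigma_{k+1}(D^2\phi_\varepsilon)\le Q .\tag{7}
$$
By Lebesgue's differentiation theorem for measures, $D^2\phi_\varepsilon\to A$ almost everywhere. Fatou's lemma and the arithmetic–geometric mean inequality now give
$$
Q\ \ge\ \int_\Omega\sigma_{k+1}(A)\ \ge\ c\int_\Omega(\det A)^{\frac{k+1}n}=c\,|\Omega| .
$$

**Equality.** Suppose $Q=c|\Omega|$. Then, almost everywhere in $\Omega$, all products of $k+1$ of the eigenvalues of $A$ are equal. Since $k+1<n$ and $\det A=1$, this forces $A=I$.

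Next we show that $S=0$ in $\Omega$. On $\{\rho>\varepsilon\}$ we have $D^2\phi_\varepsilon=I+S*\eta_\varepsilon$. Also $\sigma_{k+1}(I+T)\ge c+\operatorname{tr}T$ for every $T\ge0$. Therefore (7) gives
$$
(\operatorname{tr}S)\big(\{\rho>2\varepsilon\}\big)\le\int_{\{\rho>\varepsilon\}}\operatorname{tr}(S*\eta_\varepsilon)\le c\,|\Omega|-c\,|\{\rho>\varepsilon\}| .
$$
Letting $\varepsilon\to0$ shows that $S=0$ in $\Omega$.

Thus $D^2\phi=I$ as distributions on the connected set $\Omega$, so $\nabla\phi(x)=x-x_0$ there for some $x_0$. Since $|\nabla\phi|\le1$, the set $\Omega$ lies in the unit ball centered at $x_0$. It has the same volume as this ball, and hence the same closure. As $\Omega$ has $C^2$ boundary, it is this ball. ∎

## 5. Complement: the remainder term

This section is not needed for the Theorem. On the way to (1), Chang and Wang prove (2) for $k=1,2$ with remainder terms whose coefficients are $\frac13$ and $\frac14$ [CW, Theorems 2.1 and 2.2]. (They write the left side of (2) as a boundary integral, by the divergence theorem.) We recover these terms by keeping the contribution of the collar.

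Let $T_k(L)=\operatorname{diag}\big(\sigma_k(\kappa|i)\big)$ be the Newton tensor. By (4), $\langle T_k(L)\xi,\xi\rangle=|\xi|^2\sigma_k(L_{\xi^\perp})$ for nonzero tangent vectors $\xi$.

**Proposition 4.** *Let $1\le k\le n-2$. Assume that $L_W\in\overline{\Gamma_k}$ for every hyperplane $W$ of every tangent space of $M$. Then, for $u$ as in Proposition 3,*
$$
(k+1)\int_\Omega\sigma_{k+1}(D^2u)\le\int_M\sigma_k(L)-\frac1{k+2}\int_M\langle T_k(L)\nabla^Mu,\nabla^Mu\rangle .
$$

By Lemma 2(a), the assumption holds whenever $L\in\overline{\Gamma_{k+1}}$. The last integral is nonnegative, so Section 4 proves the Theorem under this weaker assumption as well.

*Proof.* Use the same field $X$. In the collar, write $DY=E+\mu\,N\otimes N$, where $E=D^2u+\lambda\,DN$ and $\mu=\delta/\rho^2$. Below, $C$ denotes constants independent of $\delta$. Since $\lambda\le1+|Y|$, we have $|E|\le C\max\{1,|Y|\}$.

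On $N^\perp$ we have $E\ge\lambda L$. Lemma 2(b) extends to closures by continuity, so
$$
\sigma_k(E_W)\ge\lambda^k\sigma_k(L_W)\ge0\qquad\text{for every hyperplane }W\subset N^\perp .
$$
Summing over the coordinate hyperplanes gives $(n-1-k)\,\sigma_k(E_{N^\perp})\ge0$. By (3), it follows that
$$
\sigma_{k+1}(DX)=\sigma_{k+1}(E)+\mu\,\sigma_k(E_{N^\perp})\ge-C
$$
almost everywhere on the part of the collar where $|Y|\le1$.

Where $|Y|>1$, let $\xi$ be the component of $\nabla u$ orthogonal to $N$. Then $|PN|=|\xi|/|Y|$. If $\xi\ne0$, the orthogonal complement of $PN$ in $Y^\perp$ is $W=N^\perp\cap\xi^\perp$. Applying (3) in $Y^\perp$ to the identity in (6) gives
$$
\sigma_{k+1}(DX)\ge-C+\mu\,\lambda^k\,|Y|^{-k-3}\,\langle T_k(L)\xi,\xi\rangle .
$$
This also holds if $\xi=0$, since then $PN=0$.

Now use $(y,\lambda)\in M\times(0,\infty)$ as coordinates on the collar, so that $\rho=\delta/(1+\lambda)$ and $\mu\,dx=\det(I-\rho L)\,d\lambda\,dy$. As $\delta\to0$, the volume of the collar tends to $0$, and $Y$ tends to $Y_\lambda:=\nabla u(y)+\lambda\nu(y)$. Fatou's lemma gives
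$$
\liminf_{\delta\to0}\int_{\{\rho<\delta\}}\sigma_{k+1}(DX)\ge\int_M\langle T_k(L)\nabla^Mu,\nabla^Mu\rangle\int_{\lambda_0}^\infty\frac{\lambda^k\,d\lambda}{|Y_\lambda|^{k+3}}\,dy,
$$
where $\lambda_0=\lambda_0(y)\ge0$ is the largest solution of $|Y_\lambda|=1$. For $\lambda=\lambda_0+\tau$ with $\tau\ge0$, we have $\lambda\ge\tau$ and $|Y_\lambda|\le1+\tau$. So the inner integral is at least
$$
\int_0^\infty\frac{\tau^k\,d\tau}{(1+\tau)^{k+3}}=\frac1{(k+1)(k+2)} .
$$
Lemma 1 completes the proof. ∎
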